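\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pc}{p_{\mathrm c}}

\title{Short proofs for bootstrap percolation on the Hamming torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bootstrap percolation with threshold $\theta$ on the Hamming torus $[n]^d$ repeatedly opens every vertex that has $\theta$ open vertices on the axis-parallel lines through it. Gravner, Hoffman, Pfeiffer and Sivakoff showed that, for large $\theta$, the critical exponent is $1+d/\theta$ for opening a line and $1+2/\theta+\Theta(\theta^{-3/2})$ for opening a subtorus of higher dimension. They also found the limiting probability that everything opens when $d=\theta=3$ and when $d=2$. We give short, self-contained proofs of these theorems. For $d=\theta=3$, one count of coordinate planes replaces the Chen--Stein couplings. For large $\theta$, the lower bound follows from a single union bound and comes with a better constant.
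\end{abstract}

\section{Introduction}

Bootstrap percolation, which originates in work of Chalupa, Leath and Reich \cite{CLR} on disordered magnets, models growth that has to be started by a rare local configuration. Fix a graph with vertex set $V$ and an integer \emph{threshold} $\theta$. The set $\omega_0$ of \emph{initially open} vertices contains each vertex independently with probability $p$, and
\[
\omega_{j+1}=\omega_j\cup\{v\in V: v\text{ has at least $\theta$ neighbors in }\omega_j\},
\qquad \omega_\infty=\bigcup_{j}\omega_j .
\]
We say that $\omega_0$ \emph{spans} if $\omega_\infty=V$. On the lattice cube $[n]^d$, where $[n]=\{1,\dots,n\}$, Aizenman and Lebowitz \cite{AL} found the order of the critical density for $\theta=2$. Holroyd \cite{Hol} obtained its exact asymptotics on the square, and Balogh, Bollob\'as, Duminil-Copin and Morris \cite{BBDM} did so for all $2\le\theta\le d$. In these cases the critical density decays more slowly than any power of $n$, and the transition is sharp.

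The \emph{Hamming torus} also has vertex set $V=[n]^d$, but any two vertices on a common axis-parallel line are adjacent. Gravner, Hoffman, Pfeiffer and Sivakoff \cite{GHPS} discovered that here the critical density is polynomially small and the transition can be gradual. Slivken \cite{Sli} later treated $\theta=2$ in every fixed dimension, and Kang, Missethan and Schmid \cite{KMS} studied high dimensions. Related models include line percolation \cite{BBLN}, neighborhood growth on the plane \cite{GSS}, and products with a cycle \cite{GS}.

In this paper we reprove the theorems stated in Section~2 of \cite{GHPS}. The hardest of them is the exact limit for $d=\theta=3$. Its original proof applies the Chen--Stein method to indicators that are not all monotone. This requires four explicit couplings and sixteen coupling estimates, most of which are only stated. We instead compare the size of a set of vertices with the number of coordinate planes that it meets. This one quantity shows that the relevant configurations do not overlap, which yields both a deterministic criterion for spanning and the Poisson limit. For large $\theta$, we replace the four lemmas behind the lower bound in \cite{GHPS} by one, and derive all upper bounds from one construction. No result of \cite{GHPS} is used.

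Several ideas are borrowed. The configurations that matter for $d=\theta=3$ were identified in \cite{GHPS}: our pairs and tripods correspond to their line and basic configurations. Our grids are a common form of the constructions in Sections~3, 5 and~7 of that paper, which also appear in \cite{BBLN}. The device of examining the first unexpected vertex to open is from \cite{GHPS} as well. Our Poisson argument is the classical one for short cycles in sparse random graphs (see \cite{ER} and \cite[Chapter~3]{JLR}), with coordinate planes as the vertices of a hypergraph and open sites as its edges. In two dimensions, the size of a set is weighed against the sizes of its projections in \cite{GSS}.

\section{Statement of results}

Throughout, $d$ and $\theta$ are fixed and $n\to\infty$. An $i$-dimensional \emph{subtorus} is obtained by fixing $d-i$ coordinates. It is a \emph{line} if $i=1$ and a \emph{plane} if $i=2$. Let $\pc(i,d)$ be the value of $p$ at which $\omega_\infty$ contains an $i$-dimensional subtorus with probability $1/2$. Clearly $\pc(i,d)$ is nondecreasing in $i$.

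We begin with the two exact limits, which are Theorems~2.1 and~2.2 of \cite{GHPS}.

\begin{theorem}\label{thm:2d}
Let $d=2$, $k=\lceil\theta/2\rceil>1$ and $p=an^{-1-1/k}$ with $a>0$. Then
\[
\prob(\omega_\infty=V)\to
\begin{cases}
1-e^{-2a^k/k!}&\text{for odd }\theta,\\
(1-e^{-a^k/k!})^2&\text{for even }\theta.
\end{cases}
\]
Moreover, with probability tending to $1$, either $\omega_0$ spans or no vertex has $\theta$ initially open neighbors.
\end{theorem}

In particular, in two dimensions the critical densities for any growth, for an open line and for spanning are all asymptotic to the same multiple of $n^{-1-1/k}$.

\begin{theorem}\label{thm:3d}
Let $d=\theta=3$ and $p=an^{-2}$ with $a>0$. Then
\begin{align*}
\prob(\omega_\infty=V)\to 1&-e^{-a^3-(3/2)a^2(1-e^{-2a})}\\
&\quad\times\Bigl[\tfrac32a^2\bigl((e^{-a}+ae^{-3a})^2-e^{-2a}\bigr)e^{-a^2e^{-2a}}+e^{a^3e^{-3a}}\Bigr].
\end{align*}
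\end{theorem}

In general dimension, lines open at a much smaller density than planes. The next result is Theorem~2.3 of \cite{GHPS}.

\begin{theorem}\label{thm:lines}
Let $d,\theta\ge3$ and $p=f(n)n^{-1-d/\theta}$. If $f(n)\to0$, then with probability tending to $1$ no vertex has $\theta$ initially open neighbors. If $f(n)\to\infty$, then with probability tending to $1$ some line is contained in $\omega_\infty$.
\end{theorem}

The last theorem contains Theorems~2.4 and~2.5 of \cite{GHPS}, where the lower bound has $4d^2+3$ in place of $4d$.

\begin{theorem}\label{thm:planes}
Fix $d\ge3$, and let $\theta$ be sufficiently large depending on $d$. For all large $n$,
\[
n^{-1-2/\theta-4d/\theta^{3/2}}\le\pc(2,d)\le n^{-1-2/\theta-\sqrt{8(d-2.1)}/\theta^{3/2}}
\]
and $\pc(d,d)\le n^{-1-2/\theta-\sqrt{7.2}/\theta^{3/2}}$. Consequently $\pc(i,d)=n^{-1-2/\theta-\Theta(\theta^{-3/2})}$ for $2\le i\le d$.
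\end{theorem}

We do not revisit the table of exponents for $d=3$ and small $\theta$ in \cite[Section~5]{GHPS}.

Section~\ref{sec:grids} describes the grids that give the upper bounds. Sections~\ref{sec:2d}--\ref{sec:planes} prove the four theorems in order, and Section~\ref{sec:3d} can be read on its own. Section~\ref{sec:questions} records two open questions.

A vertex or a set \emph{opens} if it is contained in $\omega_\infty$. A plane $P$ is \emph{internally spanned} if it opens in the process started from $\omega_0\cap P$. We write w.h.p.\ for ``with probability tending to $1$.'' Apart from standard binomial estimates, we use only the method of moments \cite[Theorem~6.10]{JLR}, in the following form. Write $(x)_k=x(x-1)\cdots(x-k+1)$. If nonnegative integer random variables $X_1,\dots,X_m$, depending on $n$, satisfy
\begin{equation}\label{eq:moments}
\E\prod_{i}(X_i)_{k_i}\to\prod_i\lambda_i^{k_i}\qquad\text{for all }k_1,\dots,k_m\ge0,
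\end{equation}
then they converge jointly in distribution to independent Poisson variables with means $\lambda_i$.

\section{Internally spanned grids}\label{sec:grids}

Call the two families of lines in a plane its \emph{rows} and \emph{columns}. Let $r=(r_1,\dots,r_s)$ and $c=(c_1,\dots,c_t)$ be sequences of nonnegative integers. An \emph{$(r,c)$-grid} consists of distinct rows $R_1,\dots,R_s$ and distinct columns $C_1,\dots,C_t$ such that, not counting the $st$ crossings, $R_i$ has at least $r_i$ initially open vertices and $C_j$ has at least $c_j$.

\begin{lemma}\label{lem:grid}
Suppose that a plane $P$ contains an $(r,c)$-grid with
\begin{equation}\label{eq:grid}
(r_i+i-1)+(c_j+j-1)\ge\theta\qquad\text{for all }i,j.
\end{equation}
If $t\ge\theta$, then every $R_i$ opens. If also $s\ge\theta$, then $P$ is internally spanned.
\end{lemma}

\begin{proof}
The crossing $R_i\cap C_j$ is adjacent to $r_i+c_j$ initially open vertices that are not crossings, and to $(i-1)+(j-1)$ crossings with smaller index sum. By induction on $i+j$, all crossings open. If $t\ge\theta$, each $R_i$ then has $\theta$ open vertices and opens. Finally, $\theta$ open rows open $P$.
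\end{proof}

\begin{lemma}\label{lem:gridprob}
Let $\varphi(m)=\min\{1,n(np)^m\}$. For fixed $r$ and $c$ there is $\kappa>0$ such that, for all large $n$ and all $p$, a given plane contains an $(r,c)$-grid with probability at least $\kappa\prod_i\varphi(r_i)\prod_j\varphi(c_j)$.
\end{lemma}

\begin{proof}
Split the rows into $s+1$ nearly equal blocks and the columns into $t+1$. Look for $R_i$ in the $i$th block of rows, using only vertices in the last block of columns. Look for $C_j$ in the $j$th block of columns, using only vertices in the last block of rows. These $s+t$ searches examine disjoint sets, so they are independent.

Among $\Theta(n)$ independent trials with success probability $q$, at least $m$ succeed with probability $\Omega(\min\{1,nq\}^m)$, as one sees by asking for a success in each of $m$ nearly equal groups. Apply this to the vertices of a line and then to the lines of a block. It follows that a search for a line with $m$ open vertices succeeds with probability $\Omega(\varphi(m))$.
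\end{proof}

\section{The exact limit in two dimensions}\label{sec:2d}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
Call a line \emph{full} if it has at least $k$ initially open vertices. Let $X$ and $Y$ count the full rows and the full columns, and put $\lambda=a^k/k!$. Fix $s$ rows and $t$ columns. The probability that they are all full, with no crossing in $\omega_0$, is $(1+o(1))(\lambda/n)^{s+t}$. The probability that they are all full with exactly $j\ge1$ crossings in $\omega_0$ is $O(p^j(np)^{k(s+t)-2j})=o(n^{-s-t})$, since $p=o((np)^2)$. Hence \eqref{eq:moments} holds, and $X$ and $Y$ are asymptotically independent Poisson variables with mean $\lambda$.

The case $s=t=1$ also shows that w.h.p.\ no full row crosses a full column in $\omega_0$. Since $n(np)^{k+1}\to0$, w.h.p.\ no line has more than $k$ initially open vertices. Since $n(np)^{k-1}\to\infty$, w.h.p.\ at least $(k+1)\theta$ rows, and as many columns, have at least $k-1$. Assume these three properties.

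Let $E$ be the event $\{X+Y\ge1\}$ for odd $\theta$ and $\{XY\ge1\}$ for even $\theta$. Its probability converges to the stated limit. If $E$ fails, no vertex has $\theta$ initially open neighbors. If $E$ holds, we may by symmetry take a full row $R_1$ and, for even $\theta$, a full column $C_1$. Add lines with at least $k-1$ initially open vertices, one at a time and keeping all crossings outside $\omega_0$, until there are $\theta$ rows and $\theta$ columns. This is possible because each chosen line rules out at most $k$ lines of the other direction. The result is a grid with $r_1=k$, $c_1=\theta-k$ and all other entries $k-1$. It satisfies \eqref{eq:grid}, so $\omega_0$ spans.
\end{proof}

\section{The exact limit in three dimensions}\label{sec:3d}

In this section $d=\theta=3$ and $p=an^{-2}$. Every vertex lies in three planes and every line lies in two. For $S\subseteq V$, let $\pi(S)$ be the set of planes that meet $S$, and put
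\[
e(S)=|\pi(S)|-2|S|.
\]

A \emph{pair} consists of two adjacent vertices. A \emph{tripod} consists of three neighbors of a vertex, its \emph{center}, one on each line through the center. Pairs and tripods are called \emph{seeds}. A \emph{core plane} of a seed is a plane that contains two of its vertices, and an \emph{axis} is a line in which two core planes meet. Thus a pair has two core planes and one axis. A tripod has three of each, namely the planes and the lines through its center. Every seed $T$ has $e(T)=0$, every nonempty proper subset of a seed has $e=1$, and no seed contains another.

\begin{lemma}\label{lem:count}
\textup{(i)} Fix $k$, and let $T\subseteq V$ satisfy $e(T)=0$; we allow $T=\emptyset$. Given $T\subseteq\omega_0$, the expected number of sets $S$ with $T\subseteq S\subseteq\omega_0$, $|S|\le k$ and $e(S)<0$ is $O(1/n)$.

\textup{(ii)} The union of distinct seeds has $e=0$ if no plane meets two of them, and $e<0$ otherwise.
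\end{lemma}

\begin{proof}
(i) The planes in $\pi(S)\setminus\pi(T)$ determine $S$ up to a bounded number of choices. So the sets with given $|S|$ and $|\pi(S)|$ contribute $O(n^{|\pi(S)|-|\pi(T)|}p^{|S|-|T|})=O(n^{e(S)})$.

(ii) For any set $S$ and any seed $T$,
\[
e(S)-e(S\cup T)=|\pi(S)\cap\pi(T)|-2|S\cap T|\ge e(S\cap T)\ge0 .
\]
The left side vanishes if no plane meets both $S$ and $T$. It is positive if some plane does and $T\not\subseteq S$, because then either $S\cap T=\emptyset$ or $e(S\cap T)=1$. Now add the seeds one at a time, starting with two that share a plane if there are any.
\end{proof}

Call $\omega_0$ \emph{generic} if the following two conditions hold.
\begin{itemize}
\item[(G1)] Every $S\subseteq\omega_0$ with $|S|\le6$ has $e(S)\ge0$.
\item[(G2)] Each of the three families of parallel planes has three members that each contain three pairwise nonadjacent vertices of $\omega_0$.
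\end{itemize}
W.h.p.\ $\omega_0$ is generic. Indeed, (G1) follows from Lemma~\ref{lem:count}(i). For (G2), parallel planes are independent, and each contains exactly three vertices of $\omega_0$, pairwise nonadjacent, with probability tending to $a^3e^{-a}/6>0$.

Adding to $S$ a new vertex that lies in $j$ planes of $\pi(S)$ changes $e(S)$ by $1-j$. Together with Lemma~\ref{lem:count}(ii), this gives two consequences of (G1).
\begin{itemize}
\item[(a)] No plane meets two distinct seeds in $\omega_0$.
\item[(b)] If $S\subseteq\omega_0$, $|S|\le5$ and $e(S)=0$, then each vertex of $\omega_0\setminus S$ lies in at most one plane of $\pi(S)$.
\end{itemize}

\subsection*{A criterion for spanning}

All the growth that we need comes from two rules.

\begin{lemma}\label{lem:rules}
Let $\omega_0$ be generic and $n\ge4$.

\textup{(i)} Let $T\subseteq\omega_0$ be a seed. If a vertex of $\omega_\infty$ lies in a core plane $P$ of $T$ and in no other plane of $\pi(T)$, then every axis of $T$ in $P$ opens.

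\textup{(ii)} If a plane $P$ contains a line $\ell\subseteq\omega_\infty$ and two vertices of $\omega_\infty\setminus\ell$, then $\omega_0$ spans.
\end{lemma}

\begin{proof}
(i) The center of a tripod in $\omega_0$ opens at once. So each axis contains two vertices of $\omega_1$ all of whose planes belong to $\pi(T)$. The given vertex is off the axis, and its neighbor on the axis is neither of these two. That neighbor opens, and then the axis has three open vertices and opens.

(ii) Regard $\ell$ as a row of $P$, and let $u,u'$ be the two vertices. If they share a column, that column has three open vertices and opens. Otherwise the vertex in the row of $u$ and the column of $u'$ opens, since it either equals $u'$ or is adjacent to $u$, $u'$ and a vertex of $\ell$. The row of $u$ then opens with the help of $\ell$. In both cases a second line $\ell'$ of $P$ opens.

The set $D=P\setminus(\ell\cup\ell')$ is connected, and each of its vertices has two neighbors in $\ell\cup\ell'$. So $P$ opens as soon as one vertex of $D$ does. By (G2), some plane parallel to $P$ contains three pairwise nonadjacent vertices of $\omega_0$. At most two of them project into $\ell\cup\ell'$. The projection of a remaining one lies in $D$ and opens, so $P$ opens.

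Now let $P'\ne P$ be parallel to $P$ and contain pairwise nonadjacent $u,u',u''\in\omega_0$. Every vertex of $P'$ has a neighbor in $P$. Hence the vertex in the row of $u$ and the column of $u'$ opens, and then so does the row of $u$. This row misses $u'$ and $u''$, so $P'$ opens by the argument above. By (G2), three parallel planes open, and these open $V$.
\end{proof}

A \emph{guest} of a seed $T\subseteq\omega_0$ is a vertex of $\omega_0\setminus T$ in a core plane of $T$. A guest is \emph{solitary} if it shares no plane with another vertex of $\omega_0\setminus T$. A seed is \emph{idle} if it has no guest. A pair is \emph{weak} if it has a guest and all its guests are solitary. All other seeds in $\omega_0$ are \emph{strong}.

\begin{lemma}\label{lem:criterion}
Let $\omega_0$ be generic and $n\ge4$. Then $\omega_0$ fails to span if and only if one of the following holds for the seeds in $\omega_0$:
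\begin{itemize}
\item[\textup{(I)}] all of them are idle;
\item[\textup{(II)}] one is a weak pair, and all the others are idle pairs parallel to it.
\end{itemize}
\end{lemma}

\begin{proof}
Any two neighbors of a vertex $v$ lie in a common plane. If three neighbors of $v$ are in $\omega_0$, they form either a tripod with center $v$ or a pair with a guest.

\emph{Suppose \textup{(I)} holds.} Let $W$ consist of $\omega_0$ and the centers of its tripods, and suppose that $v\notin W$ has three neighbors in $W$. They are not all in $\omega_0$, so one is the center $z$ of a tripod $T$. The other two lie in core planes of $T$. These planes contain no guest and, by (a), no other center, so those two neighbors belong to $T$. A common neighbor of $z$ and a vertex of $T$ lies on the axis joining them. Thus $v$ lies on two axes and $v=z$, a contradiction. Hence $\omega_\infty\subseteq W$.

\emph{Suppose \textup{(II)} holds.} Let $\ell$ be the axis of the weak pair $T$, let $W=\omega_0\cup\ell$, and suppose that $v\notin W$ has three neighbors in $W$. There is no tripod and no other pair has a guest, so one of the three is on $\ell$. Then $v$ lies in a core plane $P$ of $T$, and the other two neighbors are in $\omega_0\setminus\ell$. If one of these two is in $P$, it is a guest that is not solitary. If neither is, they form a pair orthogonal to $P$. Both cases are excluded, so again $\omega_\infty\subseteq W$.

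In either case $W\neq V$. Indeed, a line other than $\ell$ contains at most two vertices of $\omega_0$ by (G1), and at most one further vertex of $W$.

\emph{Suppose neither holds.} Choose a seed $T\subseteq\omega_0$ with a guest $g$, taking $g$ not solitary if $T$ has such a guest. Let $P$ be a core plane that contains $g$. By (b) and Lemma~\ref{lem:rules}(i), an axis $\ell\subseteq P$ of $T$ opens, and $g\notin\ell$. If $T$ is a tripod, then $P\setminus\ell$ also contains a vertex of $T$, and $\omega_0$ spans by Lemma~\ref{lem:rules}(ii).

Let $T$ be a pair. It is enough to find $h\in\omega_\infty$ such that
\begin{equation}\label{eq:helper}
\text{$h$ lies in exactly one plane of $\pi(T\cup\{g\})$, and this plane contains $g$.}
\end{equation}
To see this, let $h'$ be the projection of $h$ onto $P$. By \eqref{eq:helper}, $h'\ne g$ and $h'\notin\ell$. Either $h'=h$, or $h'$ is adjacent to $h$, $g$ and a vertex of $\ell$. So $h'$ opens, and Lemma~\ref{lem:rules}(ii) applies to $\ell$, $g$ and $h'$.

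If $T$ is strong, then $g$ shares a plane with another vertex $h\in\omega_0\setminus T$. As $e(T\cup\{g\})=0$, property (b) gives \eqref{eq:helper}.

If $T$ is weak, then $\omega_0$ contains another seed $T'$ that is not an idle pair parallel to $T$. By (a), and by (b) applied to $T\cup T'$, no plane meets both $T'$ and $T\cup\{g\}$. If $T'$ is a pair parallel to $T$, it has a guest. Otherwise $T'$ has a core plane orthogonal to $\ell$, and the vertex where $\ell$ crosses it lies in no other plane of $\pi(T')$. In both cases an axis $\ell'$ of $T'$ opens by Lemma~\ref{lem:rules}(i). Let $h$ be the vertex where $\ell'$ crosses the plane through $g$ orthogonal to $\ell'$. The other two planes through $h$ are core planes of $T'$, so \eqref{eq:helper} holds.
\end{proof}

\subsection*{Poisson convergence}

A seed in $\omega_0$ has a \emph{shape} (a tripod, or a pair in one of three directions) and a \emph{status} (idle, weak or strong). Put $q=(e^{-a}+ae^{-3a})^2-e^{-2a}$.

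\begin{lemma}\label{lem:poisson}
The numbers of seeds in $\omega_0$ of each shape and status converge jointly to independent Poisson variables with the following means.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{lccc}
\hline
&\text{idle}&\text{weak}&\text{strong}\\
\hline
\text{tripods}&a^3e^{-3a}&0&a^3(1-e^{-3a})\\
\text{pairs in a given direction}&\tfrac12a^2e^{-2a}&\tfrac12a^2q&\tfrac12a^2(1-e^{-2a}-q)\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
We check \eqref{eq:moments}. A joint factorial moment is the expected number of tuples $(T_1,\dots,T_m)$ of distinct seeds in $\omega_0$ with prescribed shapes and statuses. By Lemma~\ref{lem:count}, tuples in which two seeds share a plane contribute $O(1/n)$. Call the remaining tuples \emph{separated}.

There are $n^2\binom n2$ pairs in each direction and $n^3(n-1)^3$ tripods in $V$, and all but a fraction $O(1/n)$ of the tuples with given shapes are separated. So the expected number of separated tuples in $\omega_0$ with given shapes converges to a product, with a factor $a^2/2$ for each pair and $a^3$ for each tripod. All such tuples are equivalent under automorphisms of the torus. It remains to fix one, condition on $T=T_1\cup\dots\cup T_m\subseteq\omega_0$, and find the limiting joint law of the statuses.

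First reveal the core planes. Each has $n^2$ vertices, and two of them share at most $n$. Since $n^2p=a$ and $np\to0$, the numbers of guests in these planes are asymptotically independent Poisson variables with mean $a$.

Each guest lies in two further planes. Apply Lemma~\ref{lem:count}(i) to the sets obtained by adding one or two guests to $T$. It shows that w.h.p.\ all these further planes are distinct and none is in $\pi(T)$. Reveal them next. Their number is bounded in probability, so each shares only $O(n)$ vertices with the other revealed planes. Hence, independently in the limit, each contains no vertex of $\omega_0$ besides its guest with probability $e^{-a}$.

In the limit, then, the core planes behave independently. Each has no guest with probability $e^{-a}$, and has a single guest that is solitary with probability $ae^{-a}\cdot e^{-2a}$. Two guests in one plane are never solitary. So the statuses are asymptotically independent. A tripod is idle with limiting probability $e^{-3a}$, and a pair is idle or weak with limiting probabilities $e^{-2a}$ and $q$, respectively.
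\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
The events (I) and (II) are disjoint. By Lemma~\ref{lem:poisson},
\begin{align*}
\prob(\mathrm{I})&\to\exp\bigl(-a^3(1-e^{-3a})-\tfrac32a^2(1-e^{-2a})\bigr),\\
\prob(\mathrm{II})&\to3\cdot\tfrac12a^2q\,\exp\bigl(-a^3-\tfrac32a^2+\tfrac12a^2e^{-2a}\bigr).
\end{align*}
In the second line, the factor $3$ chooses the direction of the weak pair, and only the idle pairs in that direction are unconstrained. The sum of the two limits is
\[
e^{-a^3-(3/2)a^2(1-e^{-2a})}\Bigl[e^{a^3e^{-3a}}+\tfrac32a^2q\,e^{-a^2e^{-2a}}\Bigr].
\]
Since $\omega_0$ is generic w.h.p., Lemma~\ref{lem:criterion} identifies this as the limit of $\prob(\omega_\infty\ne V)$.
\end{proof}

\section{Open lines}\label{sec:lines}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
The expected number of vertices with $\theta$ initially open neighbors is at most $n^d(dnp)^\theta=(df)^\theta$. This proves the first claim.

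Now let $f\to\infty$, and put $m=\lfloor\theta/d\rfloor$ and $r_1=\theta-m-1$. Consider grids with one row and $\theta$ columns, with $r=(r_1)$ and $c=(m+1,m,\dots,m)$. They satisfy \eqref{eq:grid}, so any such grid opens a line. Put $x=n(np)^{r_1}$ and $y=n(np)^{m+1}$. As $\varphi(m)=1$ for large $n$, Lemma~\ref{lem:gridprob} shows that each of $n^{d-2}$ parallel planes independently contains such a grid with probability at least $\kappa\min\{1,x,y,xy\}$. We have
\[
n^{d-2}xy=f^\theta,\qquad n^{d-2}x=f^{r_1}n^{(m+1)d/\theta-1},\qquad n^{d-2}y=f^{m+1}n^{r_1d/\theta-1}.
\]
All three tend to infinity, because $m+1>\theta/d$ and, for $d,\theta\ge3$, $r_1\ge\theta-\theta/d-1\ge\theta/d$. So does $n^{d-2}$. Hence w.h.p.\ one of the planes contains a grid.
\end{proof}

\section{Open planes and larger subtori}\label{sec:planes}

The lower bound in Theorem~\ref{thm:planes} rests on a deterministic lemma. Fix integers $h,t\ge1$. A line $\ell$ is \emph{light} if it has at most $h$ initially open vertices. A vertex $w\in\ell$ is \emph{rich for $\ell$} if it has at least $h$ initially open neighbors off $\ell$.

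\begin{lemma}\label{lem:rich}
Let $2h+d(t-1)\le\theta$ and $n>h+t$. If every line has fewer than $t$ rich vertices, then no plane opens.
\end{lemma}

\begin{proof}
We claim that on a light line $\ell$, every vertex that opens is either initially open or rich for $\ell$. If not, take a counterexample $(v,\ell)$ for which $v$ opens as early as possible. Then $v\notin\omega_0$, and $v$ has at most $h$ initially open neighbors on $\ell$ and at most $h-1$ off $\ell$. In particular, all $d$ lines through $v$ are light. So every neighbor that opens before $v$ is either initially open or rich for the line joining it to $v$. There are at most $2h-1+d(t-1)<\theta$ such neighbors, a contradiction.

A light line therefore has fewer than $h+t$ vertices in $\omega_\infty$ and does not open. Every plane has a light row, since otherwise all $n$ vertices of any column would be rich for that column.
\end{proof}

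\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Write $p=n^{-1-\beta}$, where $\beta=2/\theta+b\,\theta^{-3/2}$ and $b>0$ depends only on $d$.

\emph{Lower bound.} Distinct vertices of a line have no common neighbor off that line, so they are rich independently. The probability that some line has $t$ rich vertices is thus at most
\[
dn^{d-1}\bigl(n(dnp)^h\bigr)^t=O\bigl(n^{d-1-t(\beta h-1)}\bigr).
\]
Take $b=4d$, $t=\lceil\sqrt\theta\,\rceil$ and $h=\lfloor(\theta-d\sqrt\theta)/2\rfloor$. Then $2h+d(t-1)\le\theta$, and
\[
\beta h=1+d/\sqrt\theta+O(1/\theta)>1+(d-1)/t
\]
for large $\theta$. So the probability above tends to $0$, and by Lemma~\ref{lem:rich} w.h.p.\ no plane opens.

\emph{Upper bounds.} Let $k=\lceil\theta/2\rceil$ and $r_i=c_i=(k+1-i)_+$ for $1\le i\le\theta$. These satisfy \eqref{eq:grid}. By Lemmas~\ref{lem:grid} and~\ref{lem:gridprob}, a given plane is internally spanned with probability at least $\kappa n^{-\gamma}$, where
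\[
\gamma=2\sum_{m=1}^k(\beta m-1)_+\le2\int_0^{k+1}(\beta x-1)_+\,dx=\frac{(\beta(k+1)-1)^2}{\beta}.
\]
Since $\beta(k+1)-1=b/(2\sqrt\theta)+O(1/\theta)$, the right side tends to $b^2/8$ as $\theta\to\infty$.

If $b^2=8(d-2.1)$, then $\gamma<d-2$ for large $\theta$. So w.h.p.\ one of $n^{d-2}$ parallel planes is internally spanned, which gives the upper bound on $\pc(2,d)$.

If $b^2=7.2$, then $\gamma<1$ for large $\theta$. Partition $V$ into $n^{d-3}$ three-dimensional subtori, and each of these into $n$ parallel planes. The number of internally spanned planes in one subtorus is binomial with mean at least $\kappa n^{1-\gamma}$. By the Chernoff bound, w.h.p.\ every subtorus has at least $\theta$ of them, and then $V$ opens. This gives the bound on $\pc(d,d)$. The last assertion follows from $\pc(2,d)\le\pc(i,d)\le\pc(d,d)$.
\end{proof}

\begin{remark}\label{rem:sqrt}
A small variation replaces $4d$ by any constant $b>4\sqrt d$, so that both bounds on $\pc(2,d)$ have constants of order $\sqrt d$. Say that a neighbor of $v$ \emph{helps} $v$ if it is rich for the line joining it to $v$. Fix $t$ neighbors of $v$. Whether they help is decided by $t$ sets of $O(n)$ vertices. Only $O(1)$ vertices lie in two of these sets, and none lies in three. If exactly $j$ of the shared vertices are initially open, at least $ht-2j$ others must be. As $p\le(np)^2$, all $t$ neighbors help with probability $O(\max_jp^j(np)^{ht-2j})=O((np)^{ht})$.

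So if $\beta h>1+d/t$, then w.h.p.\ no vertex has $t$ helpers. In that case each line has at most $t$ rich vertices, and the proof of Lemma~\ref{lem:rich} goes through with $t-1$ in place of $d(t-1)$. For large $\theta$, the choice $t=\lceil\sqrt{d\theta}\,\rceil$, $h=\lfloor(\theta-t)/2\rfloor$ satisfies both $2h+t-1\le\theta$ and $\beta h>1+d/t$.
\end{remark}

\section{Remaining questions}\label{sec:questions}

Question~9.1 of \cite{GHPS} asks whether the $\theta^{-3/2}$ term of the critical exponent has a limiting coefficient. The proof of the upper bound works for every $b<\sqrt{8(d-2)}$. With Remark~\ref{rem:sqrt}, this places the coefficient for planes, if it exists, between $\sqrt{8(d-2)}$ and $4\sqrt d$.

\begin{question}
Is either endpoint the correct coefficient for $\pc(2,d)$?
\end{question}

For $d=3$ and $\theta=4$, the critical exponent is known to be $7/4$ \cite{GHPS}.

\begin{question}
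Is there an analogue of Lemma~\ref{lem:criterion} that gives the limiting spanning probability when $d=3$, $\theta=4$ and $p=an^{-7/4}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and J.~L.~Lebowitz, Metastability effects in bootstrap percolation, \emph{J. Phys. A} \textbf{21} (1988), 3801--3813.

\bibitem{BBLN} P.~Balister, B.~Bollob\'as, J.~Lee and B.~Narayanan, Line percolation, arXiv:1403.6851.

\bibitem{BBDM} J.~Balogh, B.~Bollob\'as, H.~Duminil-Copin and R.~Morris, The sharp threshold for bootstrap percolation in all dimensions, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 2667--2701.

\bibitem{CLR} J.~Chalupa, P.~L.~Leath and G.~R.~Reich, Bootstrap percolation on a Bethe lattice, \emph{J. Phys. C} \textbf{12} (1979), L31--L35.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{5} (1960), 17--61.

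\bibitem{GHPS} J.~Gravner, C.~Hoffman, J.~Pfeiffer and D.~Sivakoff, Bootstrap percolation on the Hamming torus, \emph{Ann. Appl. Probab.} \textbf{25} (2015), 287--323; arXiv:1202.5351.

\bibitem{GS} J.~Gravner and D.~Sivakoff, Bootstrap percolation on products of cycles and complete graphs, arXiv:1505.03204.

\bibitem{GSS} J.~Gravner, D.~Sivakoff and E.~Slivken, Neighborhood growth dynamics on the Hamming plane, arXiv:1609.07202.

\bibitem{Hol} A.~E.~Holroyd, Sharp metastability threshold for two-dimensional bootstrap percolation, \emph{Probab. Theory Related Fields} \textbf{125} (2003), 195--224.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{KMS} M.~Kang, M.~Missethan and D.~Schmid, Bootstrap percolation on the high-dimensional Hamming graph, arXiv:2406.13341.

\bibitem{Sli} E.~Slivken, Bootstrap percolation on the Hamming torus with threshold 2, arXiv:1407.2317.

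\end{thebibliography}

\end{document}
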